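\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Hk}{\mathcal H^k}
\newcommand{\K}{\mathcal K}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\begin{center}
{\large\bf Sharp Growth of the Morse Index and Dimension of the\\ Concentration Set for Supercritical Elliptic Equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

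\begin{abstract}
We consider $-\Delta u+\la u=|u|^{p-1}u$ in an arbitrary smooth bounded domain of $\R^N$, with Dirichlet or Neumann boundary conditions. If $1\le k\le N-2$ and $p>\frac{N-k+3}{N-k-1}$, we prove that for large $\la$ every nontrivial solution has Morse index at least $c\la^{k/2}$, and that no family of solutions can concentrate on a set of dimension less than $k$. The exponent $k/2$ is optimal. Solutions whose index is of this least order always concentrate on a $k$-rectifiable set which satisfies a generalized minimal surface equation. No symmetry, sign or a priori bound is assumed. The main tool is an entropy inequality for matrix fields with controlled divergence.
\end{abstract}

\noindent{\bf 2020 AMS Classification:} 35J61, 35B25, 35B33, 35B53, 49Q20

\section{Introduction}

This paper concerns the behaviour, as $\la\to+\infty$, of arbitrary classical solutions of
\begin{equation}\label{P}
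\begin{cases}
-\Delta u+\la u=|u|^{p-1}u&\text{in }\Om,\\
u=0\quad\text{or}\quad \pa u/\pa n=0&\text{on }\pa\Om,
\end{cases}
\end{equation}
where $\Om\subset\R^N$, $N\ge3$, is a smooth bounded domain. We denote by $\ind(u)$ the Morse index of $u$, that is, the number of negative eigenvalues of $-\Delta+\la-p|u|^{p-1}$ with the same boundary condition. We set
\[
p_j=\frac{N-j+2}{N-j-2}\quad(0\le j\le N-3),\qquad p_{N-2}=+\infty,
\]
so that $p_j$ is the critical exponent in dimension $N-j$, and
\[
q=\frac{p+1}{p-1},\qquad \alpha=N-2q,\qquad E_\la(u)=\la^{\alpha/2}\int_\Om|u|^{p+1}.
\]
Note that $p>p_j$ if and only if $\alpha>j$. The energy $E_\la$ is normalized so that a peak of width $\la^{-1/2}$ contributes an amount of order one.

Pacella and Srikanth \cite{PS} studied the Dirichlet problem in an annulus of $\R^{2m}$. For $p<p_{m-1}$ they obtained, by a reduction to $\R^{m+1}$, positive and nodal solutions concentrating on spheres of dimension $m-1$, and they showed that the Morse indices of these solutions diverge. Many other solutions with higher dimensional concentration are known. Some use symmetry, as in \cite{AMN,RS} or, recently, \cite{ZZZ}. Others are built along the boundary or along its minimal submanifolds \cite{MaMo,MM}. The ground state of $\R^{N-k}$ serves as a transversal profile for a $k$-dimensional manifold, and it exists only when $p<p_k$.

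These results describe particular solutions. They leave open how unstable an \emph{arbitrary} solution of a supercritical problem must be, and whether the concentration on manifolds is imposed by the equation or only by the constructions. Our main result answers the first question.

\begin{theorem}\label{T1}
Let $1\le k\le N-2$ be an integer and $p>p_{k-1}$. There are $c,\la_0>0$, depending only on $\Om,k,p$, such that for $\la\ge\la_0$ every solution $u\not\equiv0$ of \eqref{P} satisfies
\[
\ind(u)\ge c\,\la^{k/2}\qquad\text{and}\qquad E_\la(u)\ge c\,\la^{k/2}.
\]
\end{theorem}

For the second question, write $\Hk$ for the Hausdorff measure. We call a set $k$-rectifiable if $\Hk$-almost all of it is covered by countably many $C^1$ submanifolds of dimension $k$.

\begin{theorem}\label{T2}
Let $k,p$ be as in Theorem \ref{T1}, and let $u_n\not\equiv0$ solve \eqref{P} with $\la=\la_n\to\infty$. Suppose that the probability measures $|u_n|^{p+1}dx/\int_\Om|u_n|^{p+1}$ converge weakly on $\overline\Om$ to $\nu$, and let $\Ga$ be the support of $\nu$. Then:

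\smallskip\noindent
{\rm(i)} $\nu$ vanishes on every $\Hk$-null set.

\smallskip\noindent
If in addition $\ind(u_n)=O(\la_n^{k/2})$, then:

\smallskip\noindent
{\rm(ii)} $\Ga$ is $k$-rectifiable, $0<\Hk(\Ga)<\infty$, and $\nu=\theta\,\Hk|_\Ga$ with $\inf\theta>0$. Moreover $u_n\to0$ uniformly on compact subsets of $\overline\Om\setminus\Ga$.

\smallskip\noindent
{\rm(iii)} There is a symmetric matrix field $S$ on $\Ga$ such that
\[
\dv(S\nu)=0\ \text{ in }\Om,\qquad(\alpha-k+1)\,\Pi\le S\le\Pi\quad\nu\text{-a.e.},
\]
where $\Pi$ is the orthogonal projection on the tangent plane of $\Ga$. The set $\Ga$ lies in the convex hull of $\Ga\cap\pa\Om$.
\end{theorem}

For $S=\Pi$ the equation in (iii) is the weak form of the minimal surface equation. The constant $\alpha-k+1$ is positive and tends to $1$ as $p\uparrow p_k$.

The next theorem shows that Theorem \ref{T1} is optimal for each $k$, and that the additional hypothesis of Theorem \ref{T2} can be satisfied. Write $x=(y_1,y_2)\in\R^{k+1}\times\R^{N-k-1}$.

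\begin{theorem}\label{T3}
Let $1\le k\le N-2$ and $1<p<p_k$. Let $\Om$ be the solid torus $\{(|y_1|-2)^2+|y_2|^2<1\}$ or, if $N\ge2k+2$, an annulus. For large $\la$ the Dirichlet problem \eqref{P} has a positive solution with
\[
\ind(u)+E_\la(u)\le C\la^{k/2}.
\]
If $N=2m$ and $k=m-1$, both the positive and the nodal solutions of \cite{PS} satisfy this bound.
\end{theorem}

Thus, for $p_{k-1}<p<p_k$, the least Morse index among all nontrivial solutions in these domains has exact order $\la^{k/2}$. In particular, for $\frac{m+4}{m}<p<\frac{m+3}{m-1}$ the solutions of Pacella and Srikanth have index of order $\la^{(m-1)/2}$. No solution, symmetric or not, has index or energy of smaller order.

The same method gives a Liouville theorem in the whole space.

\begin{theorem}\label{T4}
Let $1\le k\le N-2$ and let $U\in C^2(\R^N)$ solve $-\Delta U+U=|U|^{p-1}U$. Assume either that $p>p_{k-1}$, or that $p=p_{k-1}$ and $U$ is bounded. If
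\[
\liminf_{r\to\infty}\ r^{-k}\int_{B_r}\big(|\na U|^2+U^2+|U|^{p+1}\big)=0,
\]
then $U\equiv0$.
\end{theorem}

Ground states of $\R^{N-k+1}$, regarded as functions on $\R^N$, show that this fails for $p<p_{k-1}$. Those of $\R^{N-k}$ show that the rate $r^k$ is attained when $p<p_k$.

\begin{remark}
Theorem \ref{T1} does not extend in general to $p=p_{k-1}$. For $p=p_0$ the Neumann problem has least energy solutions for all large $\la$ \cite{W}, and they have Morse index one. At $p=p_k$, $k\ge1$, Theorem \ref{T1} gives the order $\la^{k/2}$; we do not claim that it is optimal at these exponents.
\end{remark}

Let us compare with what was known for general solutions. Solutions of bounded Morse index have been analyzed by blow-up and Liouville theorems, see \cite{D,F,EP}. That approach can show that the index diverges, but it does not give the rate. The exponents $p_j$ appear as thresholds in Passaseo's nonexistence theorem for solid tori \cite{Pas}. The standard tool for supercritical equations is Pacard's monotonicity formula \cite{Pac}. It leads to the energy growth $r^\alpha$, hence to the order $\la^{\alpha/2}$. Our point is that $\alpha$ can be rounded up to an integer, with no loss.

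Qualitative statements of this kind exist for limit measures. Wang and Wei \cite{WW} proved one for the blow-up locus of the Lane--Emden equation. For measures with a divergence constraint we refer to Ambrosio and Soner \cite{AS}, and to \cite{DDG,ADHR}. We use \cite{ADHR} for part (i) and for the rectifiability in Theorem \ref{T2}. Theorem \ref{T1}, however, needs an estimate which is uniform over all the scales between $\la^{-1/2}$ and $1$, and no monotonicity formula with exponent $k$ is available. A similar difficulty occurs for anisotropic minimal surfaces \cite{DP}.

We proceed as follows. The stress tensor of a solution is divergence free. It need not be positive, but, up to a lower order term, all its averages have rank at least $k$. We smooth the energy density by the heat flow and follow its entropy. In $k$ directions, the entropy production is controlled by the oscillation of the averaged stress tensor, and this oscillation is square integrable over \emph{all} scales. Hence only a bounded factor is lost.

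In Section 2 we prove this entropy inequality. In Section 3 we apply it to the growth of the energy and prove Theorem \ref{T4}. Section 4 bounds the energy by the Morse index and gives Theorem \ref{T1}. Theorems \ref{T2} and \ref{T3} are proved in Section 5.

\section{An entropy inequality for matrix fields}

For a matrix field $T$ we write $(\dv T)_i=\sum_j\pa_jT_{ij}$. Let $\K$ be a compact convex set of real $N\times N$ matrices, each of rank at least $k$. Let $\mu\ge0$ be a bounded measurable function on $\R^N$, with compact support and $M=\int\mu>0$, and let $a:\R^N\to\K$ be measurable. Assume that, in the sense of distributions,
\begin{equation}\label{div}
\dv(\mu a)=\sum_{|\beta|\le2}\pa^\beta(\mu h_\beta),\qquad H_j:=\sum_{|\beta|=j}\int\mu|h_\beta|^2<\infty,
\end{equation}
for some vector fields $h_\beta$. Put $G_t(x)=(2\pi t)^{-N/2}e^{-|x|^2/(2t)}$ and $\mu_t=G_t*\mu$.

\begin{theorem}\label{ent}
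There is $C=C(N,k,\K)$ such that, for every $\tau\ge1$,
\[
\int\mu_1\log\mu_1\le M\log\frac{M}{\tau^{k/2}}+C\big(M+\tau H_0+\tau H_1+H_2\big).
\]
\end{theorem}

Differentiating the entropy along the heat flow is a classical method, see \cite{BE}. Inequality \eqref{hess} below is the Euclidean case of Hamilton's estimate \cite{H}, and \eqref{boch} is the weighted Bochner identity.

\begin{proof}
Set
\[
\ell=\log\mu_t,\qquad a_t=\frac{G_t*(\mu a)}{\mu_t},\qquad g_t=\dv(\mu_ta_t).
\]
By convexity $a_t(x)\in\K$. Since $\mu$ has compact support, $\mu_t$ has Gaussian decay, while $\ell$, $a_t$ and their derivatives grow at most polynomially, uniformly for $t\in[1,\tau]$. This justifies the integrations by parts below.

\emph{Step 1: the heat flow.} The function $\ell+|x|^2/(2t)$ is the logarithm of the Laplace transform of a positive measure. Hence it is convex, that is,
\begin{equation}\label{hess}
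D^2\ell\ge-I/t.
\end{equation}
From $\pa_t\mu_t=\frac12\Delta\mu_t$ and $\pa_ta_t=\frac12\Delta a_t+\na\ell\cdot\na a_t$ we get
\begin{equation}\label{der}
\frac{d}{dt}\int\mu_t\log\mu_t=\frac12\int\mu_t\Delta\ell,\qquad
\frac d{dt}\int\mu_t|a_t|^2=-\int\mu_t|\na a_t|^2,
\end{equation}
with Euclidean norms on matrices. As $\K$ is bounded, the second identity gives
\begin{equation}\label{qv}
\int_1^\tau\!\!\int\mu_t|\na a_t|^2\,dx\,dt\le CM.
\end{equation}
By the Cauchy--Schwarz inequality,
\[
|\pa^\beta G_t*(\mu h_\beta)|^2\le\mu_t\,\Big(\frac{|\pa^\beta G_t|^2}{G_t}*(\mu|h_\beta|^2)\Big).
\]
Since $\int|\pa^\beta G_t|^2/G_t=C_\beta t^{-|\beta|}$, it follows from \eqref{div} that
\begin{equation}\label{gt}
\int\frac{|g_t|^2}{\mu_t}\le C\Big(H_0+\frac{H_1}t+\frac{H_2}{t^2}\Big).
\end{equation}

\emph{Step 2: the $k$ controlled directions.} By compactness there are $0<\delta<\delta'$ such that, for each $A\in\K$, the matrix $A^TA$ has at least $k$ eigenvalues in $[\delta,\delta']$. Fix $f\in C_c^\infty((0,\infty))$ with $0\le f\le1$ and $f=1$ on $[\delta,\delta']$. The map $B\mapsto f(B)$ is smooth on symmetric matrices, as one sees by writing $f$ as a Fourier integral. Let $P=f(a_t^Ta_t)$. This matrix is symmetric and, since $f(s)^2\le Cs$ for $s\ge0$,
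\[
0\le P^2\le I,\qquad\tr P^2\ge k,\qquad|\na P|\le C|\na a_t|,\qquad|P\xi|\le C|a_t\xi|\quad(\xi\in\R^N).
\]
The definition of $g_t$ reads $a_t\na\ell=g_t/\mu_t-\dv a_t$. Therefore
\begin{equation}\label{Pl}
|P\na\ell|\le C\big(|g_t|/\mu_t+|\na a_t|\big).
\end{equation}

For a smooth vector field $V$ whose derivatives grow at most polynomially,
\begin{equation}\label{boch}
-\int\mu_t\,D^2\ell(V,V)=\int\mu_t\Big[(V\cdot\na\ell+\dv V)^2-\sum_{i,j}\pa_iV_j\,\pa_jV_i\Big].
\end{equation}
Indeed $\mu_tD^2\ell(V,V)=D^2\mu_t(V,V)-\mu_t(V\cdot\na\ell)^2$, and
\begin{align*}
\int D^2\mu_t(V,V)&=\int\mu_t\Big[2V\cdot\na\dv V+(\dv V)^2+\sum\pa_iV_j\,\pa_jV_i\Big]\\
&=\int\mu_t\Big[-2(V\cdot\na\ell)\dv V-(\dv V)^2+\sum\pa_iV_j\,\pa_jV_i\Big].
\end{align*}
We apply \eqref{boch} to each column of $P$ and add. By \eqref{Pl},
\begin{equation}\label{good}
-\int\mu_t\tr(P^2D^2\ell)\le C\int\mu_t|\na a_t|^2+C\int\frac{|g_t|^2}{\mu_t}.
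\end{equation}

\emph{Step 3: the other directions.} The matrix $I-P^2$ is nonnegative and its trace is at most $N-k$. So \eqref{hess} gives $-\tr((I-P^2)D^2\ell)\le(N-k)/t$. Together with \eqref{der} and \eqref{good} this yields
\[
-\frac d{dt}\int\mu_t\log\mu_t\le\frac{N-k}{2t}M+C\int\mu_t|\na a_t|^2+C\int\frac{|g_t|^2}{\mu_t}.
\]
We integrate over $[1,\tau]$ and use \eqref{qv} and \eqref{gt}. Since $\mu_\tau\le M\tau^{-N/2}$, the theorem follows.
\end{proof}

\begin{corollary}\label{count}
Let $K\subset\R^N$ be compact and nonempty, and let $d=\dist(\cdot,K)$. Suppose that, for some $\tau\ge1$ and $\Lambda>0$,
\[
\tau(H_0+H_1)+H_2+\int\mu\, d\le\Lambda M.
\]
Then $K$ contains at least $c\,\tau^{k/2}$ points with mutual distances at least $2$, where $c=c(N,k,\K,\Lambda)>0$.
\end{corollary}

\begin{proof}
Let $\{x_1,\dots,x_n\}$ be a maximal family of such points. Then $d(x)\ge\min_i|x-x_i|-2$, so that $\int e^{-d}\le Cn$. Since $d$ is $1$-Lipschitz, $\int\mu_1d\le\int\mu d+\sqrt NM$. Jensen's inequality gives
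\[
\int\mu_1\log\mu_1\ge M\log\frac{M}{\int e^{-d}}-\int\mu_1d\ge M\log\frac M{Cn}-(\Lambda+\sqrt N)M.
\]
It remains to compare with Theorem \ref{ent}.
\end{proof}

\section{Growth of the energy and proof of Theorem \ref{T4}}

To include boundary points, we consider weak solutions $v\in C^{1,1}(B_L)$ of
\begin{equation}\label{loc}
-\dv(b\na v)+\omega v=\omega|v|^{p-1}v\quad\text{in }B_L,\qquad L\ge1.
\end{equation}
Here the symmetric matrix $b$ and the function $\omega$ are Lipschitz, and
\begin{equation}\label{coef}
|b-I|+|\omega-1|\le\sigma,\qquad|\na b|+|\na\omega|\le\sigma/L.
\end{equation}
We write
\[
\rho(v)=|\na v|^2+v^2+|v|^{p+1},\qquad\kappa=\frac12-\frac1{p+1}=\frac1{2q},\qquad\gamma=\frac2{p-1}.
\]
Throughout this section, either $p>p_{k-1}$, or $p=p_{k-1}$ and $|v|\le A_0$ for a given $A_0\ge1$. The number $\sigma>0$ will be small. This number and all constants depend only on $N,k,p$, and also on $A_0$ in the second case.

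\begin{lemma}\label{stress}
There is a compact convex set $\K$ of matrices of rank at least $k$ with the following property. If $\sigma$ is small, then for each solution $v$ of \eqref{loc} there are a function $\mu$, a matrix field $a$ with values in $\K$, and vector fields $F,g$ such that
\[
\dv(\mu a)=g+\na\dv F\quad\text{in }B_L,
\]
\[
C^{-1}\rho(v)\le\mu\le C\rho(v),\qquad|F|\le C\mu,\qquad|g|\le C\mu/L.
\]
\end{lemma}

\begin{proof}
Put $X=b\na v\cdot\na v+\omega v^2$ and $Y=\omega|v|^{p+1}$. Multiplying \eqref{loc} by $v$ and by $\pa_iv$ we find
\begin{equation}\label{ids}
X-Y=\dv(v\,b\na v),\qquad\pa_i\Big(\frac X2-\frac Y{p+1}\Big)-\dv(\pa_iv\;b\na v)=g_i,
\end{equation}
where
\[
g_i=\frac12(\pa_ib)\na v\cdot\na v+\pa_i\omega\Big(\frac{v^2}2-\frac{|v|^{p+1}}{p+1}\Big).
\]
Let $\mu=(1-s)X+sY$, with $s$ chosen so that
\begin{equation}\label{s}
(1-s)\,\kappa\,(N-k+1)>1.
\end{equation}
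If $p>p_{k-1}$, then $\kappa(N-k+1)>1$ and we take $s>0$ small. If $p=p_{k-1}$, then $\kappa(N-k+1)=1$ and we take $s=-\frac12A_0^{1-p}$. In both cases $\mu$ is comparable to $\rho(v)$, and $\mu\ge(1-s)(1-\sigma)|\na v|^2$.

We have $\frac X2-\frac Y{p+1}=\kappa\mu+(\kappa s+\frac1{p+1})(X-Y)$. Hence \eqref{ids} gives the required equation with
\[
a=\kappa I-\frac{\na v\otimes b\na v}{\mu},\qquad F=-\Big(\kappa s+\frac1{p+1}\Big)v\,b\na v,
\]
where $a=\kappa I$ on $\{\mu=0\}$. The bounds on $F$ and $g$ are immediate.

The matrix $a$ lies within distance $C\sigma$ of the compact convex set
\[
\K_0=\big\{\kappa I-A:\ A=A^T\ge0,\ \tr A\le(1-s)^{-1}\big\}.
\]
The $k$ smallest eigenvalues of such an $A$ are at most $\tr A/(N-k+1)$, which is less than $\kappa$ by \eqref{s}. So every matrix in $\K_0$ has rank at least $k$. By compactness the same holds in a closed convex neighbourhood $\K$ of $\K_0$, and $a\in\K$ if $\sigma$ is small.
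\end{proof}

The next lemma is a version of Pacard's $\varepsilon$-regularity theorem \cite{Pac}. We include the proof, since we need it for Lipschitz coefficients and for solutions of either sign.

\begin{lemma}\label{eps}
If $\sigma$ is small, $B_1(x_0)\subset B_L$ and $|v(x_0)|^{p-1}\ge\frac12$, then $\int_{B_1(x_0)}\rho(v)\ge c>0$.
\end{lemma}

\begin{proof}
Let $\varepsilon=\int_{B_1(x_0)}\rho(v)$. We may assume $\varepsilon\le1$. Let $y$ maximize $(\frac12-|y-x_0|)^\gamma|v(y)|$ in $\overline{B_{1/2}(x_0)}$, and put $d_0=\frac12-|y-x_0|$ and $A=|v(y)|$. Then
\begin{equation}\label{pick}
d_0^\gamma A\ge c,\qquad|v|\le2^\gamma A\ \text{ in }B_{d_0/2}(y).
\end{equation}
After a translation, a division of the equation by $\omega(y)$ and a linear change of variables close to the identity, we may assume $y=0$, $b(0)=I$ and $\omega(0)=1$.

For $0<r\le\frac14$ and $x\in B_1$ set $z(x)=z_r(x)=r^\gamma v(rx)$, $b_r(x)=b(rx)$ and $\omega_r(x)=\omega(rx)$. Then
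\begin{equation}\label{z}
-\dv(b_r\na z)+r^2\omega_rz=\omega_r|z|^{p-1}z,
\end{equation}
and $b_r-I$, $\omega_r-1$, $r\pa_rb_r$, $r\pa_r\omega_r$ are all $O(\sigma r)$. Define
\[
\Theta(r)=\int_{B_1}\rho(z_r),\qquad\Theta^*=\sup_{0<r\le1/4}\Theta(r).
\]
Since $v$ is $C^1$, we have $\Theta(0+)=0$ and $\Theta^*<\infty$. Also $\Theta(r)\le C\varepsilon$ for $r\ge\frac1{16}$.

By \eqref{pick} there is a constant $c_1>0$ such that $r:=c_1A^{-1/\gamma}\le d_0/4$. For this $r$ we have $|z_r(0)|=c_1^\gamma$ and $|z_r|\le(2c_1)^\gamma$ in $B_1$. The interior gradient estimate for \eqref{z} then gives
\begin{equation}\label{low}
\Theta^*\ge c.
\end{equation}

We now bound $\Theta^*$ from above. Let $\psi=(1-|x|^2)_+^q$ and $\chi=2q\,\psi^{2/(p+1)}$, so that $\na\psi=-\chi\,x$. Write $\dot z=r\pa_rz=x\cdot\na z+\gamma z$, and set
\begin{gather*}
\mathcal E(r)=\int\Big(\frac12b_r\na z\cdot\na z+\frac{r^2}2\omega_rz^2-\frac{\omega_r|z|^{p+1}}{p+1}\Big)\psi+\frac\gamma2\int z^2\chi,\\
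\mathcal D(r)=\int\dot z^2\chi,\qquad\mathcal Y(r)=\int|z|^{p+1}\psi.
\end{gather*}
The function $\mathcal E$ is locally Lipschitz. Testing \eqref{z} with $\dot z\psi$ we obtain, for a.e.\ $r$,
\[
r\mathcal E'=\int\dot z\,(b_r\na z\cdot x+\gamma z)\chi+r^2\!\int\omega_rz^2\psi+O(\sigma r\Theta^*)\ge\mathcal D-C\sigma r\Theta^*.
\]
Moreover $\mathcal E(0+)=0$ and $\mathcal E(\frac14)\le C\varepsilon$. With $\eta=\varepsilon+\sigma\Theta^*$ we deduce
\begin{equation}\label{mon}
\sup_r\mathcal E(r)\le C\eta,\qquad\int_0^{1/4}\mathcal D(r)\,\frac{dr}r\le C\eta.
\end{equation}
Testing \eqref{z} with $z\psi$ gives
\[
\mathcal E=\kappa\int\omega_r|z|^{p+1}\psi+\frac12\int z\dot z\chi+O(\sigma\Theta^*).
\]
By H\"older's inequality $\int z^2\chi\le C\mathcal Y^{2/(p+1)}$. Thus $\mathcal Y\le C\eta+C\mathcal Y^{1/(p+1)}\mathcal D^{1/2}$, whence
\[
\mathcal Y\le C\eta+C\mathcal D^{(p+1)/(2p)}.
\]
Given $r\le\frac1{16}$, by \eqref{mon} there is $r'\in[2r,4r]$ with $\mathcal D(r')\le C\eta$. The inequalities of Caccioppoli and H\"older yield
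\[
\Theta(r)\le C\int_{B_{1/2}}\rho(z_{r'})\le C\big(\mathcal Y(r')+\mathcal Y(r')^{2/(p+1)}\big)\le C(\eta+\eta^{1/p}).
\]
Hence $\Theta^*\le C(\eta+\eta^{1/p})$. For small $\sigma$ this gives first $\Theta^*\le C$, and then $\Theta^*\le C(\varepsilon+\sigma)^{1/p}$. By \eqref{low}, $\varepsilon\ge c$ if $\sigma$ is small enough.
\end{proof}

From now on $\sigma$ is fixed so that both lemmas hold.

\begin{proposition}\label{growth}
If $v$ solves \eqref{loc} and $|v(0)|^{p-1}\ge\frac12$, then
\[
\int_{B_r}\rho(v)\ge c\,r^k\qquad\text{for }1\le r\le L.
\]
\end{proposition}

\begin{proof}
Let $\mu,a,F,g$ be given by Lemma \ref{stress} and put $W(r)=\int_{B_r}\mu$. By Lemma \ref{eps}, $W(1)\ge c$. We claim that, for $1\le r\le L/4$,
\begin{equation}\label{claim}
W(4r)\le4^kW(r)\quad\Longrightarrow\quad W(4r)\ge c\,r^k.
\end{equation}
This gives $W(4^{j+1})\ge\min\{4^kW(4^j),\,c\,4^{jk}\}$ whenever $4^{j+1}\le L$, and the proposition follows by induction on $j$.

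To prove \eqref{claim}, take a standard cut-off function $\zeta\in C_c^\infty(B_{2r})$ with $\zeta=1$ in $B_r$, and let $w=\zeta^4$. Then $|\na w|^2\le Cw/r^2$ and $|D^2w|^2\le Cw/r^4$. We apply Section 2 to $w\mu$, whose mass satisfies
\[
M\ge W(r)\ge4^{-k}W(4r).
\]
By Lemma \ref{stress}, $\dv(w\mu a)=wg+\mu\,a\na w+w\na\dv F$, and
\[
w\,\pa_i\pa_jF_j=\pa_i\pa_j(wF_j)-\pa_i(F_j\pa_jw)-\pa_j(F_j\pa_iw)+F_j\,\pa_i\pa_jw.
\]
So \eqref{div} holds for $w\mu$, with
\begin{equation}\label{H}
H_0+H_1\le Cr^{-2}W(2r)\le Cr^{-2}M,\qquad H_2\le CM.
\end{equation}

Let $K=\{x\in\overline{B_{3r}}:|v(x)|^{p-1}\ge\frac12\}$ and $d=\dist(\cdot,K)$. Since $0\in K$, we have $d\le2r$ in $B_{2r}$. Hence $\eta=\zeta^2d$ satisfies $|\na\eta|\le C$. Where $\eta\ne0$ we have $|v|^{p+1}\le\frac12v^2$. Testing \eqref{loc} with $v\eta^2$ therefore gives
\[
\int w\mu\,d^2\le C\int\rho(v)\eta^2\le C\int v^2|\na\eta|^2\le CW(2r)\le CM.
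\]
By the Cauchy--Schwarz inequality, $\int w\mu\,d\le CM$. In view of \eqref{H}, Corollary \ref{count} applies with $\tau=r^2$. It provides at least $cr^k$ disjoint unit balls centred in $K$. They lie in $B_{4r}$, and Lemma \ref{eps} applies to each of them. This proves \eqref{claim}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T4}.}
If $|U|^{p-1}\ge\frac12$ at some point, we take this point as origin. Proposition \ref{growth}, with $b=I$, $\omega=1$ and $L$ arbitrary, contradicts the hypothesis. Hence $|U|^{p-1}<\frac12$ everywhere. Then $U^2$ is bounded and $\Delta(U^2)\ge U^2$, so $U\equiv0$ by the maximum principle.\qed

\section{The Morse index and proof of Theorem \ref{T1}}

Given a solution $u\not\equiv0$ of \eqref{P}, we set
\[
R=\sqrt\la,\qquad D=R\,\Om,\qquad U(x)=R^{-\gamma}u(x/R).
\]
Then $-\Delta U+U=|U|^{p-1}U$ in $D$, with the same boundary condition and the same Morse index. For every Lipschitz function $\eta$, testing with $U\eta^2$ gives
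\begin{equation}\label{test}
\int_D\Big(|\na(U\eta)|^2+U^2\eta^2-|U|^{p+1}\eta^2\Big)=\int_DU^2|\na\eta|^2.
\end{equation}
In particular
\begin{equation}\label{E}
E_\la(u)=\int_D|U|^{p+1}=\frac12\int_D\rho(U),\qquad\max_{\overline D}|U|\ge1.
\end{equation}

The following estimate combines a covering argument with test functions of the type used by Farina \cite{F}.

\begin{proposition}\label{index}
If $p>p_0$, then $E_\la(u)\le C\ind(u)$, where $C$ depends only on $N$ and $p$.
\end{proposition}

\begin{proof}
Consider $Q(\phi)=\int_D(|\na\phi|^2+\phi^2-p|U|^{p-1}\phi^2)$ on $H^1_0(D)$ or $H^1(D)$, according to the boundary condition. Call an open ball of $\R^N$ \emph{unstable} if $Q(\phi)<0$ for some $\phi$ vanishing outside it, and \emph{stable} otherwise. Unstable balls exist, because $Q(U)<0$. By the Sobolev inequality their radii have a positive lower bound, depending on $U$ and $D$.

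We select disjoint unstable balls one after the other. At each step, among the unstable balls disjoint from those already selected, we take one whose radius is at most twice the infimum of their radii. The process stops after $n\le\ind(u)$ steps. Let $Z$ be the set of the $n$ centres and $d=\dist(\cdot,Z)$. An unstable ball $B_r(x)$ meets some selected ball, and the first one it meets has radius at most $2r$. Thus $d(x)<3r$. In other words,
\begin{equation}\label{stab}
B_{d(x)/3}(x)\ \text{ is stable for every }x\in\R^N\setminus Z.
\end{equation}

Let $B_r(x)$ be stable and let $\eta$ vanish outside it. From \eqref{test} and $Q(U\eta)\ge0$ we get $(p-1)\int|U|^{p+1}\eta^2\le\int U^2|\na\eta|^2$. Using \eqref{test} once more,
\[
\int_D(U^2+|U|^{p+1})\eta^2\le q\int_DU^2|\na\eta|^2.
\]
Take $\eta(y)=\zeta(y)^qe^{-\delta|y-x|}$, where $2q\delta^2=1$ and $\zeta$ is a standard cut-off function, equal to $1$ in $B_{r/2}(x)$ and supported in $B_r(x)$. By Young's inequality,
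\begin{align*}
\int_D|U|^{p+1}\eta^2&\le\frac C{r^2}\int_{D\cap B_r(x)\setminus B_{r/2}(x)}U^2\zeta^{2q-2}e^{-2\delta|y-x|}\,dy\\
&\le\frac12\int_D|U|^{p+1}\eta^2+Cr^{N-2q}e^{-\delta r}.
\end{align*}
Hence $\int_{D\cap B_{r/4}(x)}|U|^{p+1}\le Cr^\alpha e^{-\delta r/2}$. By \eqref{stab},
\[
d(x)^{-N}\int_{D\cap B_{d(x)/12}(x)}|U|^{p+1}\le C\,d(x)^{\alpha-N}e^{-\delta d(x)/6}.
\]
We integrate this in $x\in\R^N$. If $|x-y|<d(y)/13$, then $y\in B_{d(x)/12}(x)$ and $d(x)\le2d(y)$. So Fubini's theorem gives
\[
\int_D|U|^{p+1}\le C\int_{\R^N}d^{\alpha-N}e^{-\delta d/6}\le Cn\int_{\R^N}|x|^{\alpha-N}e^{-\delta|x|/6}\,dx.
\]
The last integral is finite because $\alpha>0$.
\end{proof}

Next we bring the equation to the form \eqref{loc} near any $x_0\in\overline\Om$. Let $r_0>0$ be small, depending on $\Om$ and $\sigma$, and define $\Phi:B_{r_0}\to\overline\Om$ as follows.

If $h:=\dist(x_0,\pa\Om)>r_0$, let $\Phi(x)=x_0+x$. Otherwise let $\varphi$ be a system of normal coordinates of $\pa\Om$ centred at the point nearest to $x_0$, let $n$ be the inner unit normal, and put
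\[
\Phi(x',x_N)=\varphi(x')+|x_N+h|\,n(\varphi(x')).
\]
In both cases $\Phi(0)=x_0$. The map $\Phi$ is $2$-Lipschitz and at most two-to-one, and its Jacobian has absolute value in $[\frac12,2]$. Its restriction to $\{x_N\ge-h\}$ is bi-Lipschitz onto a relative neighbourhood of $x_0$ in $\overline\Om$. The pull-back $\mathbf g$ of the Euclidean metric has no mixed terms $dx_idx_N$ with $i<N$, so it is Lipschitz across $\{x_N=-h\}$. It satisfies $|\mathbf g-I|\le C_\Om r_0$ and $|\na\mathbf g|\le C_\Om$.

Let $L=r_0R$ and
\begin{equation}\label{v}
v(x)=R^{-\gamma}u(\Phi(x/R)),\qquad x\in B_L.
\end{equation}
In the Dirichlet case we change the sign of $v$ where $x_N/R<-h$. Then $v$ is $C^1$ and piecewise $C^2$. It solves \eqref{loc} with $\omega=\sqrt{\det\mathbf g}$ and $b=\omega\,\mathbf g^{-1}$, both evaluated at $x/R$. Condition \eqref{coef} holds if $r_0$ is small. Proposition \ref{growth} now shows that, for $p>p_{k-1}$,
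\begin{equation}\label{dens}
|u(x_0)|^{p-1}\ge\frac\la2,\quad\frac1R\le r\le r_0\quad\Longrightarrow\quad\int_{D\cap B_{2rR}(Rx_0)}\rho(U)\ge c\,(rR)^k.
\end{equation}

\noindent{\bf Proof of Theorem \ref{T1}.}
Let $\la\ge r_0^{-2}$. By \eqref{E} we may apply \eqref{dens} at a maximum point of $|u|$, with $r=r_0$. This gives $E_\la(u)\ge c\la^{k/2}$. The bound on the Morse index follows from Proposition \ref{index}.\qed

\section{Proofs of Theorem \ref{T2} and Theorem \ref{T3}}

We use the following result from \cite[Section 3]{ADHR}.

\begin{theorem}\label{adhr}
Let $T$ be a matrix valued Radon measure on an open subset of $\R^N$. Assume that $\dv T$ is a Radon measure and that $dT/d|T|$ has rank at least $k$ at $|T|$-almost every point. Then $|T|\ll\Hk$, and the restriction of $|T|$ to the set where $\limsup_{r\to0}r^{-k}|T|(B_r(x))>0$ is concentrated on a $k$-rectifiable set.
\end{theorem}

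\noindent{\bf Proof of Theorem \ref{T2}.}
Let $R_n,D_n,U_n$ be as in Section 4 and let $E_n=E_{\la_n}(u_n)$. We pass to subsequences when needed. To a function $f$ of the rescaled variable we associate the measure
\[
\hat f=E_n^{-1}R_n^Nf(R_nx)\,dx.
\]
The measures associated to $|U_n|^{p+1}$ converge to $\nu$. Those associated to $|\na U_n|^2+U_n^2$ have the same limit. Indeed, the two functions differ by $\dv(U_n\na U_n)$, whose measure gives $O(1/R_n)$ when tested with a function in $C^1(\overline\Om)$.

\emph{Proof of} (i). Fix $x_0\in\overline\Om$ and the corresponding map $\Phi$. Apply Lemma \ref{stress} to the functions \eqref{v}. The measures $\hat\mu_n$ on $B_{r_0}$ have bounded mass, and
\[
\dv(a_n(R_n\cdot)\,\hat\mu_n)=R_n\hat g_n+R_n^{-1}\na\dv\hat F_n,\qquad R_n|\hat g_n|+|\hat F_n|\le C\hat\mu_n.
\]
In the limit we obtain a measure $\hat\mu$ and a matrix measure $T=a\hat\mu$ whose divergence is a measure. Since $\K$ is compact and convex, $a\in\K$ almost everywhere. In particular $|T|$ is comparable to $\hat\mu$, and Theorem \ref{adhr} applies. Near $x_0$, the measure $\nu$ is bounded by a multiple of the image of $\hat\mu|_{\{x_N\ge-h\}}$ under the bi-Lipschitz map $\Phi$. Thus $\nu\ll\Hk$. Moreover the part of $\nu$ with positive upper $k$-density is concentrated on a $k$-rectifiable set.

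\emph{Proof of} (ii). By Proposition \ref{index} and Theorem \ref{T1}, $cR_n^k\le E_n\le CR_n^k$. We may assume that the nonempty compact sets $K_n=\{|u_n|^{p-1}\ge\la_n/2\}$ converge in the Hausdorff distance to a set $\Ga'$. Passing to the limit in \eqref{dens},
\begin{equation}\label{ahl}
\nu(\overline{B_{3r}(x)})\ge c\,r^k\qquad\text{for }x\in\Ga',\ 0<r\le r_0.
\end{equation}

Now let $d=\dist(\cdot,R_nK_n)$ and take $\eta=e^{d/4}-1$ in \eqref{test}. We have $|\na\eta|^2\le\frac18(\eta^2+1)$, and $|U_n|^{p-1}\le\frac12$ where $\eta\neq0$. Hence $\int U_n^2\eta^2\le E_n$. Linear elliptic estimates, up to the boundary, then give
\[
|U_n|\le C\sqrt{E_n}\,e^{-d/4}\qquad\text{where }d\ge2.
\]
So $u_n$ is exponentially small in $R_n$ on compact subsets of $\overline\Om\setminus\Ga'$. Together with \eqref{ahl} this shows that $\Ga'=\Ga$, whatever the subsequence.

By \eqref{ahl} and the Vitali covering lemma, $\Hk|_\Ga\le C\nu$. Combined with (i), this gives $0<\Hk(\Ga)<\infty$ and $\nu=\theta\Hk|_\Ga$ with $\theta\ge1/C$. Finally, the upper $k$-density of $\nu$ is positive at every point of $\Ga$. So $\Ga$ is $k$-rectifiable by the proof of (i).

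\emph{Proof of} (iii). In $D_n$, the identities \eqref{ids} with $b=I$ and $\omega=1$ give
\[
\dv\big(\kappa(|\na U_n|^2+U_n^2)I-\na U_n\otimes\na U_n\big)=-\tfrac1{p+1}\na\dv(U_n\na U_n).
\]
The measures associated to $\na U_n\otimes\na U_n$ converge to $A\nu$, with $A=A^T\ge0$ and $\tr A\le1$. Therefore $S=I-2qA$ satisfies
\[
\dv(S\nu)=0\ \text{ in }\Om,\qquad S\le I,\qquad\tr S\ge\alpha.
\]
The same blow-up argument at $\nu$-almost every $x\in\Ga\cap\Om$ as for stationary varifolds, namely rescaling about a Lebesgue point of $S$ and $\theta$, shows that $S(x)\Hk|_{T_x\Ga}$ is divergence free. Hence $S(x)$ annihilates the vectors normal to $T_x\Ga$. Its $k$ eigenvalues on $T_x\Ga$ are at most $1$ and their sum is at least $\alpha$. So each of them is at least $\alpha-k+1$. On $\Ga\cap\pa\Om$, which plays no role in the equation, we redefine $S=\Pi$.

Let $B_r(y)$ be an open ball containing $\Ga\cap\pa\Om$, and let $\phi=(|x-y|^2-r^2)_+^3$. This function vanishes near $\Ga\cap\pa\Om$, so after a cut-off away from $\Ga$ we may test the equation with $\na\phi$. We get $\int\tr(SD^2\phi)\,d\nu=0$. Since $S\ge0$, $\tr S>0$ and $D^2\phi>0$ outside $\overline{B_r(y)}$, it follows that $\Ga\subset\overline{B_r(y)}$. As the ball is arbitrary, $\Ga\cap\pa\Om$ is not empty and its convex hull contains $\Ga$.\qed

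\medskip
\noindent{\bf Proof of Theorem \ref{T3}.}
Let $G=O(k+1)\times O(N-k-1)$. In both domains, the $G$-orbit of each point of $\overline\Om$ contains a round $k$-sphere whose radius is bounded from below. Since $p<p_k$, the $G$-invariant functions of $H^1_0(\Om)$ embed compactly in $L^{p+1}(\Om)$ \cite{HV}. By the usual variational and regularity arguments, there is a positive classical solution which minimizes the energy on the $G$-invariant Nehari manifold. In the rescaled domain the functional is
\[
J(U)=\int_D\Big(\frac12|\na U|^2+\frac12U^2-\frac{|U|^{p+1}}{p+1}\Big),
\]
and it equals $\kappa E_\la$ on solutions.

Fix a sphere $\Sigma=\{|y_1|=t_0,\ y_2=0\}\subset\Om$ and let $\phi=(1-\dist(\cdot,R\Sigma))_+$. Both $\|\phi\|_{H^1}^2$ and $\int\phi^{p+1}$ have order $R^k$. Hence $\max_{t>0}J(t\phi)\le CR^k$, and
\begin{equation}\label{up}
E_\la(u)\le CR^k.
\end{equation}
The change of variables of \cite{PS} preserves the functional up to a constant factor. So the solutions of \cite{PS} minimize $J$ on the $G$-invariant Nehari manifold and nodal Nehari set, respectively. They satisfy \eqref{up} too; in the nodal case one uses two such test functions with disjoint supports.

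It remains to bound the index of a $G$-invariant solution satisfying \eqref{up}. Let $A=\max|U|\ge1$ and $r=A^{-1/\gamma}\le1$. By elliptic estimates $|\na U|\le CA/r$, so $|U|\ge A/2$ on a ball of radius $cr$ contained in $D$. This ball has at least $c(R/r)^k$ disjoint images under $G$. Therefore
\[
CR^k\ge E_\la(u)\ge c\,(R/r)^kA^{p+1}r^N=c\,R^kr^{\alpha-k}.
\]
As $\alpha<k$, we get $r\ge c$, that is, $A\le C$. The Cwikel--Lieb--Rozenblum inequality \cite[Theorem XIII.12]{ReS} now yields
\[
\ind(u)\le C\int_D\big(p|U|^{p-1}-1\big)_+^{N/2}\le C\int_D|U|^{p+1}\le C\la^{k/2}.
\]
This completes the proof.\qed

\end{document}
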